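\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{hypothesis}{Ring-LWE hypothesis}

\title{Natural Proofs at Nearly Linear Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The natural proofs barrier of Razborov and Rudich explains why
superpolynomial circuit lower bounds are hard to prove. Below size
roughly~$n^2$, however, it has not been known to follow from any standard
cryptographic assumption, although the known lower bounds for functions
in $NP$ are only linear.

Our main result brings the barrier down to size $n(\log n)^{O(1)}$, for
natural proofs that tolerate a negligible fraction of errors or erasures
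in the truth table. Assuming that ring learning with errors is nearly
exponentially hard, we show that no natural property is useful against
the functions that circuits of this size compute on all but an
$n^{-\log n}$ fraction of inputs.

The proof constructs a partial Boolean function, defined almost
everywhere, that has circuits of nearly linear size and whose entire table
is pseudorandom. The circuit performs $O(\log n)$ rounds of ring
arithmetic, where earlier constructions perform about $n$ operations.
Together with an unconditional counting argument, the result determines
how small or how non-constructive a property of partial functions must be
in order to be useful against size~$s$. For $s\ge n(\log n)^{O(1)}$, both
thresholds are exponential in~$s$, up to polylogarithmic factors in the
exponent.

We do not rule out natural proofs that tolerate no errors at all, and we
end with some remarks on that case.
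\end{abstract}

\section{Introduction}

Razborov and Rudich~\cite{RR} observed that most circuit lower bound
proofs supply an efficient test on truth tables that accepts many
functions and rejects all the easy ones. Such a test, a \emph{natural
property}, distinguishes easy functions from random functions. It
therefore cannot exist for a circuit class that contains sufficiently
secure pseudorandom functions. Chow~\cite{Chow} asked just how small, or
how non-constructive, a property must be to escape this argument. He
showed that a modest loss of density is enough, and he pointed to the
linear lower bounds, some of which are not known to be natural, as a
possible source of new ideas.

This raises a basic question: at what circuit size does the barrier
begin? A natural property reads all $2^n$ entries of a truth table and may
spend time $2^{O(n)}$ on them. To fool it with the construction of
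Goldreich, Goldwasser and Micali~\cite{GGM}, one applies a generator $n$
times to a seed of at least $n$ bits. The circuit then has at least $n^2$
gates, however good the generator is; compare
\cite[Theorem~1]{Chow}. The algebraic constructions of Naor and
Reingold~\cite{NR} and the lattice constructions of~\cite{BPR,BLMR,BP} also
perform about $n$ operations on objects of at least $n$ bits. To our
knowledge, no standard assumption has been known to exclude a natural proof
of an $n^{1.9}$ lower bound, even an average-case one. Meanwhile the lower
bounds actually known for functions in $NP$ are linear~\cite{LY}. See
Loff et al.~\cite{LSTU} for a recent discussion of this gap.

There have been two main approaches to closing it. Miles and
Viola~\cite{MV} and Boneh et al.~\cite{BIPSW} proposed candidate
pseudorandom functions of nearly linear and of linear size. Their
exponential security is a new conjecture about each candidate. Ishai et
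al.~\cite{IKOS} and Fan, Li and Yang~\cite{FLY} obtained provably secure
functions of linear size, the latter of size $2n+o(n)$. These begin by
hashing the input to a short string, so a test that reads the whole truth
table breaks them, and they yield a barrier only for properties that make
few queries. In a different setting, Raz~\cite{Raz} gave a barrier to
superlinear lower bounds for linear maps, where the object tested is a
matrix.

In this paper we assume that the ring learning with errors problem
(Ring-LWE) of Lyubashevsky, Peikert and Regev~\cite{LPR} is nearly
exponentially hard, as the best known attacks suggest. The main result is
that, for some constant~$c$, \emph{no natural proof shows that circuits of
size $n(\log n)^c$ must err on more than an $n^{-\log n}$ fraction of
inputs}. Similarly, no natural proof gives a worst-case lower bound of this
size if it continues to apply when a random $n^{-\log n}$ fraction of the
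truth table is erased.

The tolerance for errors or erasures is a real restriction, but the
familiar natural proofs have it. Average sensitivity and discrepancy hardly
change when a few entries are altered. The property that comes from the
switching lemma, that both $0$ and $1$ occur on every subcube of
dimension $\lceil 2\log n\rceil$, remains large and useful when entries
are erased. Carmosino et al.~\cite{CIKK}, who introduced the term
\emph{tolerant} natural property, showed that the Razborov--Smolensky
method tolerates an inverse polynomial fraction of errors.

The idea of the proof is that the $n$ successive applications of a
generator are needed in the analysis but not in the circuit. Our circuit
stores a single ring element. In one round, it splits this element into
binary digits and replaces it by a random quadratic form in those digits.
By Ring-LWE, a random multiple of the result looks, after a little noise is
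added, like a random combination of all products of pairs of digits. Thus
\emph{the analysis obtains two copies of the previous round, although the
circuit computed only one}. The copies can be put to different uses. One
separates the inputs according to one set of variables, and the other
according to another set. After $\log n$ rounds there is a copy for each
variable, and all $2^n$ inputs have been separated. A preliminary phase,
built from automorphisms of the ring, lets any copy serve any variable.

The closest earlier work is that of Banerjee and Peikert~\cite{BP}, who
build on~\cite{BPR,BLMR}. From them we take the use of binary digits to
keep noise small, the use of a balanced tree to keep the modulus
quasi-polynomial, and the comparison of a function with a noisy version of
itself. Their tree has a leaf for each input bit, and their cost is nearly
linear only when amortized over consecutive inputs. What is new here is
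that all subtrees of the same height are identical and are computed once.
Extracting a coefficient with logarithmically many automorphisms is a
standard device in homomorphic encryption~\cite{AP,CDKS}.

The result also answers Chow's quantitative question, in the setting of
partial functions. A property useful against size~$s$ must have density at
most $2^{-s/(\log s)^{O(1)}}$ or complexity at least
$2^{s/(\log s)^{O(1)}}$. We show unconditionally that density
$2^{-O(s\log s)}$ suffices, and that complexity $2^{O(s\log s)}$ does too.

\section{Preliminaries}

Logarithms are to base~$2$. Gates have two inputs, and the size of a
circuit is its number of gates. Two random variables are
\emph{$H$-indistinguishable} if, for every circuit of size at most~$H$, the
probabilities of accepting them differ by less than $1/H$. We allow
distinguishers to use random choices from any distribution, since such
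choices can be fixed without decreasing the advantage.

\begin{definition}
A \emph{property} is a sequence $(C_n)$, where $C_n$ is a set of Boolean
functions of $n$ variables. The \emph{density} of $C_n$ is
$|C_n|/2^{2^n}$, and its \emph{complexity} is the size of the smallest
circuit that decides membership from the truth table. The property is
\emph{natural} if its density is at least $2^{-O(n)}$ and its complexity is
at most $2^{O(n)}$. It is \emph{useful} against a class $\Lambda$ if no
sequence $(f_n)\in\Lambda$ has $f_n\in C_n$ for infinitely many~$n$.
\end{definition}

\begin{definition}
A circuit \emph{approximates} a Boolean function of $n$ variables if the
two differ on at most an $n^{-\log n}$ fraction of inputs. We write
$APPROX(\lambda)$ for the class of sequences $(f_n)$ such that, for all
large~$n$, some circuit of size at most $\lambda(n)$ approximates~$f_n$.
\end{definition}

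\begin{definition}
A \emph{partial function} is a map $f:\{0,1\}^n\to\{0,1,*\}$. A circuit
\emph{computes} $f$ if it outputs $f(x)$ whenever $f(x)\ne *$. Let
$\mathbf r_{n,\delta}$ be the random partial function whose values are
independent, each being $*$ with probability $\delta$ and otherwise a
uniform bit. The \emph{$\delta$-density} of a set $C$ of partial functions
is $\mathrm{Prob}[\mathbf r_{n,\delta}\in C]$. Its complexity is defined as
before, with two bits for each entry of the table.
\end{definition}

Now we describe the ring. Throughout, $d=2^\kappa$ with $\kappa$ large, and
\[
R=\mathbb Z[X]/(X^d+1),\qquad R_q=R/qR .
\]
The ring $R$ is an integral domain in which $X$ has order~$2d$. For
$y\in R$, let $\|y\|$ be the sum of the absolute values of its $d$
coefficients. Then $\|yy'\|\le\|y\|\,\|y'\|$.

Let $G$ be the group of the $d$ automorphisms $X\mapsto X^u$, where $u$ is
an odd residue modulo~$2d$. Each of them permutes the coefficients up to
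sign, so it preserves the norm, and it also acts on~$R_q$. For
$1\le j\le\kappa$, let $\sigma_j$ be the automorphism
$X\mapsto X^{1+2^j}$. The next two facts are standard.

\begin{lemma}\label{lem:ring}
Every element of $G$ is the product of a subset of
$\{\sigma_1,\dots,\sigma_\kappa\}$. Moreover, $\sum_{\tau\in G}\tau(X^k)$
equals $d$ if $k=0$, and equals $0$ if $0<|k|<d$.
\end{lemma}

\begin{proof}
Multiplying an odd number by $1+2^j$ flips its binary digit of weight $2^j$
and preserves the lower digits. Starting from~$1$, and deciding for
$j=1,\dots,\kappa$ in turn whether to multiply, we can therefore reach any
odd residue modulo $2^{\kappa+1}$.

The sum in question is $\sum_{u\text{ odd}}X^{ku}$, which is unchanged by
multiplication by $X^{2k}$. If $0<|k|<d$, then $X^{2k}\ne1$, so the sum
is zero.
\end{proof}

Finally we state our assumption. Put $\ell=3\kappa^2$ and $m=(\ell+1)^2$.

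\begin{hypothesis}
There is a constant $b$ such that, for every sufficiently large $\kappa$,
there exist an odd number $q$ with $2^{\ell-1}<q<2^\ell$ and a distribution
$\chi$ on $\{e\in R:\|e\|\le d^3\}$ for which
\[
(a_r,\ a_r\rho+e_r)_{r=1}^m\quad\text{and}\quad(a_r,\ u_r)_{r=1}^m
\]
are $2^{d/\kappa^b}$-indistinguishable. Here $a_r,u_r,\rho$ are uniform in
$R_q$, the $e_r$ have distribution~$\chi$, and all are independent.
\end{hypothesis}

This is the ordinary decision problem of~\cite{LPR}, with a
quasi-polynomial modulus and polylogarithmically many samples. A customary
choice is a prime $q\equiv1\pmod{2d}$, with each coefficient of $e_r$ a
discrete Gaussian of standard deviation~$d$. Cutting off the Gaussian
at~$d^2$ changes it by an exponentially small amount. The known attacks
take time $2^{\Omega(d/\log q)}=2^{\Omega(d/\kappa^2)}$. The same range of
parameters is used in~\cite{BP}.

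\section{The main result}

\begin{theorem}\label{thm:main}
Assume the Ring-LWE hypothesis. Then there is a constant $c$ such that no
natural property is useful against $APPROX(n(\log n)^{c+1})$.

More precisely, let $n$ be sufficiently large, let $s\ge n$, and suppose
that $t=s/(\log s)^c$ is at least~$2n$.
\begin{enumerate}
\item Let $s^{-\log s}\le\delta\le1$. Every set of partial functions of $n$
variables with $\delta$-density at least $2^{-t}$ and complexity at most
$2^t$ has a member that is computed by a circuit of size at most~$s$.
\item Let $s\le2^{n/2}$. Every set of Boolean functions of $n$ variables
with density at least $2^{-t/2}$ and complexity at most $2^{t/2}$ has a
member that is approximated by a circuit of size at most~$s$.
\end{enumerate}
\end{theorem}

We will deduce this from the following pseudorandomness statement.

\begin{theorem}\label{thm:prf}
Assume the Ring-LWE hypothesis. Then there is a constant $c$ such that the
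following holds for all sufficiently large~$n$. If $s\ge n$,
$t=s/(\log s)^c\ge2n$, and $s^{-\log s}\le\delta\le1$, then there is a
random partial function $\mathbf f$ of $n$ variables that is always
computed by a circuit of size at most~$s$, and whose table is
$2^t$-indistinguishable from that of $\mathbf r_{n,\delta}$.
\end{theorem}

We begin with the construction. Fix $n\le d$, and fix $q$ and $\chi$ as in
the hypothesis. Writing the coefficients of $z\in R_q$ as integers in
$\{0,\dots,q-1\}$ and expanding them in binary gives
\[
z=\sum_{k=1}^{\ell}2^{k-1}D_k(z),
\]
where each $D_k(z)\in R$ has coefficients in $\{0,1\}$. We also set
$D_0(z)=1$. Sums, products and automorphisms of functions on $\{0,1\}^n$
are taken pointwise.

\begin{definition}
We define functions $z_0,\dots,z_{2\kappa}:\{0,1\}^n\to R_q$. Let
\[
z_0(x)=\sum_{i=1}^n x_iX^{i-1}.
\]
Given $z_{j-1}$, let $h_{j-1,k}(x)=D_k(z_{j-1}(x))$ for $0\le k\le\ell$.
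Let $(v_{j,r})_r$ be the following list of $R$-valued functions:
\begin{enumerate}
\item if $1\le j\le\kappa$, the functions $h_{j-1,k}$ and
$\sigma_j(h_{j-1,k})$ for $0\le k\le\ell$;
\item if $\kappa<j\le2\kappa$, the functions $h_{j-1,k}\,h_{j-1,k'}$ for
$0\le k,k'\le\ell$.
\end{enumerate}
Then let
\begin{equation}\label{eq:round}
z_j=\sum_r a_{j,r}\,v_{j,r}.
\end{equation}
The coefficients $a_{j,r}\in R_q$ are parameters, and we write $a$ for the
whole collection.
\end{definition}

Each list has at most $m$ entries. Put $L=(\ell+1)d$. For every $a$, $j$
and~$x$,
\begin{equation}\label{eq:norms}
\sum_k\|h_{j,k}(x)\|\le1+\ell d\le L-2,
\qquad
\sum_r\|v_{j,r}(x)\|\le L^2 .
\end{equation}

\begin{lemma}\label{lem:size}
For any fixed $a$ and any fixed $\rho\in R_q$, the function
$\rho\,z_{2\kappa}$ has a circuit of size $O(d\kappa^9)$.
\end{lemma}

\begin{proof}
Extracting digits costs nothing. Each of the $2\kappa$ rounds uses
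$O(\ell^2)$ additions, multiplications and automorphisms in~$R_q$. An
addition or an automorphism costs $O(d\ell)$ gates. By Kronecker
substitution, a multiplication reduces to one product of $O(d\ell)$-bit
integers and $O(d)$ reductions modulo~$q$. The product costs
$O(d\kappa^3\log\kappa)$ gates by the Sch\"onhage--Strassen
algorithm~\cite{SS}, and the reductions cost $O(d\ell^2)$. The total is
$O(\kappa\cdot\ell^2\cdot d\ell^2)=O(d\kappa^9)$.
\end{proof}

The main tool in the analysis is the following piece of bookkeeping. Let
$M$ be the $R_q$-module of all functions $\{0,1\}^n\to R_q$. We regard
$R$-valued functions as elements of $M$ by reducing them modulo~$q$, and
``span'' always means $R_q$-linear span.

\begin{definition}
A \emph{step} is a triple $(j,\sigma,w)$, where $1\le j\le2\kappa$,
$\sigma\in G$, and $w:\{0,1\}^n\to R$. We call $w$ the \emph{multiplier}.
The \emph{source} of the step is $w\,\sigma(z_j)$, and its \emph{targets}
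are the functions $w\,\sigma(v_{j,r})$.

A \emph{derivation from $f\in M$} is a sequence of steps in which the
source of each step lies in the span of $f$ and the targets of the earlier
steps. The derivation \emph{reaches} every function in the span of $f$ and
all of its targets.
\end{definition}

If a derivation from $f$ reaches~$g$, then appending a derivation from $g$
gives another derivation from~$f$. Each step will correspond to one use of
Ring-LWE, and the norm of its multiplier will measure the noise it
introduces. We therefore want a derivation from $z_{2\kappa}$ that reaches
all of~$M$, and whose multipliers have small total norm at each point. The
number of steps matters much less.

The first $\kappa$ rounds give access to any single variable.

\begin{lemma}\label{lem:linear}
For every $w:\{0,1\}^n\to R$, there is a derivation from $wz_\kappa$ with
$d-1$ steps, all with multiplier~$w$, that reaches $w$ and $wx_i$ for every
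$1\le i\le n$.
\end{lemma}

\begin{proof}
Let $G_j$ be the set of products of subsets of
$\{\sigma_1,\dots,\sigma_j\}$. We claim that for $1\le j\le\kappa$ and
$\sigma\in G$ there is a derivation from $w\sigma(z_j)$, with $2^j-1$ steps
of multiplier~$w$, that reaches $w$ and $w\,\sigma\tau(z_0)$ for every
$\tau\in G_j$.

Begin with the step $(j,\sigma,w)$. Since $h_{j-1,0}=1$, it reaches~$w$.
Since $z_{j-1}$ is an integer combination of its digits, it also reaches
$w\sigma(z_{j-1})$ and $w\sigma\sigma_j(z_{j-1})$. If $j=1$, this proves the
claim. Otherwise, append the derivations from these two functions that are
given by induction.

Now take $j=\kappa$ and $\sigma$ the identity. By Lemma~\ref{lem:ring}, the
derivation reaches $w\tau(z_0)$ for every $\tau\in G$, and
\[
\sum_{\tau\in G}\tau(X^{1-i})\,\tau(z_0(x))
=\sum_{i'=1}^n x_{i'}\sum_{\tau\in G}\tau(X^{i'-i})=d\,x_i .
\]
As $q$ is odd, $d$ is invertible in~$R_q$. Hence the derivation
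reaches~$wx_i$.
\end{proof}

Each later round doubles the number of variables that can be examined
together. For $I\subseteq\{1,\dots,n\}$ and $\alpha\in\{0,1\}^I$, let
$\mathbf 1_{I,\alpha}$ be the indicator function of the set of inputs that
agree with $\alpha$ on~$I$.

\begin{lemma}\label{lem:quadratic}
Let $0\le j\le\kappa$, let $I\subseteq\{1,\dots,n\}$ with $|I|\le2^j$, and
let $w:\{0,1\}^n\to R$. There is a derivation from $wz_{\kappa+j}$ that
reaches $w\mathbf 1_{I,\alpha}$ for every $\alpha\in\{0,1\}^I$. It has at
most $2^{|I|}L^{j+1}$ steps, and its multipliers $w_1,w_2,\dots$ satisfy
\begin{equation}\label{eq:weight}
\sum_p\|w_p(x)\|\le L^{j+1}\|w(x)\|\qquad\text{for every }x .
\end{equation}
\end{lemma}

\begin{proof}
We use induction on~$j$. For $j=0$ we must reach either $w$, or both $wx_i$
and $w-wx_i$ for a single~$i$. Lemma~\ref{lem:linear} does this with
$d-1\le L$ steps of multiplier~$w$.

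Let $j\ge1$. Partition $I$ into sets $I_1$ and $I_2$ of size at most
$2^{j-1}$. Write $z$ for $z_{\kappa+j-1}$ and $h_k$ for $h_{\kappa+j-1,k}$,
so that $z=\sum_{k\ge1}2^{k-1}h_k$. The derivation has three parts.

First take the step $(\kappa+j,\mathrm{id},w)$. Its targets are the
functions $wh_kh_{k'}$. Combining them over~$k'$ shows that it reaches
$wh_kz$ for every~$k$.

Second, for each $0\le k\le\ell$, append the derivation given by induction
for the set $I_1$, with $wh_k$ in place of~$w$. We now reach
$wh_k\mathbf 1_{I_1,\alpha}$ for all $k$ and all $\alpha\in\{0,1\}^{I_1}$.
Combining these over~$k$ shows that we reach $w\mathbf 1_{I_1,\alpha}z$.

Third, for each $\alpha\in\{0,1\}^{I_1}$, append the derivation given by
induction for the set $I_2$, with $w\mathbf 1_{I_1,\alpha}$ in place
of~$w$. We now reach $w\mathbf 1_{I_1,\alpha}\mathbf 1_{I_2,\beta}$ for all
$\alpha$ and~$\beta$, as required.

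The number of steps is at most
\[
1+(\ell+1)2^{|I_1|}L^j+2^{|I_1|}2^{|I_2|}L^j
\le(\ell+3)2^{|I|}L^j\le2^{|I|}L^{j+1}.
\]
At any given~$x$, exactly one of the functions $\mathbf 1_{I_1,\alpha}$ is
nonzero. So by induction and~(\ref{eq:norms}), the left side
of~(\ref{eq:weight}) is at most
\[
\|w(x)\|\Bigl(1+L^j\sum_k\|h_k(x)\|+L^j\Bigr)
\le\|w(x)\|\bigl(1+L^j(L-1)\bigr)\le L^{j+1}\|w(x)\|. \qedhere
\]
\end{proof}

Apply Lemma~\ref{lem:quadratic} with $j=\kappa$, $I=\{1,\dots,n\}$ and
$w=1$. We obtain a derivation $(j_p,\tau_p,w_p)_{p=1}^T$ from
$z_{2\kappa}$, with
\begin{equation}\label{eq:T}
T\le2^nL^{\kappa+1}=2^{n+O(\kappa^2)} .
\end{equation}
It reaches the indicator function of every point, and hence all of~$M$.
Each multiplier is the product of the indicator of a subcube and at most
$\kappa$ of the functions~$h_{j,k}$. The recursion that lists the steps and
the factors of their multipliers never looks at~$a$. Thus one fixed list
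serves for every~$a$, and each target
\[
g_{p,r}=w_p\,\tau_p(v_{j_p,r})
\]
can be evaluated from $a$ and $x$ by a circuit of size $d^{O(1)}$.

We can now show that a small perturbation of $\rho z_{2\kappa}$ is
pseudorandom. Choose the entries of $a$ and the element $\rho$ uniformly
from~$R_q$, and choose elements $e_{p,r}$ from~$\chi$, all independently.
Define $E:\{0,1\}^n\to R$ and $Y\in M$ by
\[
E=\sum_{p=1}^T\sum_r\tau_p(e_{p,r})\,g_{p,r},
\qquad
Y=\rho z_{2\kappa}+E .
\]
By~(\ref{eq:norms}) and~(\ref{eq:weight}), for every choice of these
elements and every~$x$,
\begin{equation}\label{eq:noise}
\|E(x)\|\le\nu,\qquad\text{where }\nu=d^3L^{\kappa+3}.
\end{equation}

\begin{proposition}\label{prop:hybrid}
Suppose that a circuit of size $S$ distinguishes $Y$ from a uniform element
of $M$ with advantage~$\epsilon$. Then a circuit of size
$S+2^{2n+O(\kappa^2)}$ distinguishes the two distributions in the Ring-LWE
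hypothesis with advantage at least $\epsilon/T$.
\end{proposition}

\begin{proof}
Let the $u_{p,r}$ be further independent uniform elements of~$R_q$. For
$0\le i\le T$, put
\[
U_i=\rho z_{2\kappa}+\sum_{p\le i}\sum_r u_{p,r}\,g_{p,r},
\qquad
E_i=\sum_{p>i}\sum_r\tau_p(e_{p,r})\,g_{p,r},
\qquad
Y_i=U_i+E_i .
\]
Conditioned on~$a$, the function $U_i$ is independent of~$E_i$. It is also
uniform on the span $V_i$ of $z_{2\kappa}$ and the targets of the first $i$
steps, because it is the image of a uniform vector under a module
homomorphism onto~$V_i$. We have $Y_0=Y$. Since $V_T=M$ and $E_T=0$, the
function $Y_T$ is uniform on~$M$. So for some~$i$ the circuit distinguishes
$Y_{i-1}$ from $Y_i$ with advantage at least $\epsilon/T$.

Write $(j,\tau,w)$ for the $i$th step. Suppose we are given pairs
$(a_r,y_r)$ from one of the two distributions in the hypothesis. Use the
$a_r$ as the parameters $a_{j,r}$, discarding any surplus pairs. Choose the
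rest of~$a$, the element~$\rho$, the $u_{p,r}$ with $p<i$, and the
$e_{p,r}$ with $p>i$ ourselves. Now all the functions $g_{p,r}$ are known,
and we form
\[
Z=U_{i-1}+\sum_r\tau(y_r)\,g_{i,r}+E_i .
\]

If the $y_r$ are uniform, then so are the $\tau(y_r)$, and $Z$ is
distributed as~$Y_i$.

Suppose instead that $y_r=a_{j,r}\rho'+e_r$. Since $\tau$ is a ring
automorphism, (\ref{eq:round}) gives
\[
\sum_r\tau(y_r)\,g_{i,r}
=\tau(\rho')\cdot w\,\tau(z_j)+\sum_r\tau(e_r)\,g_{i,r}.
\]
The first term on the right is a multiple of the source of step~$i$, so it
lies in $V_{i-1}$. Conditioned on $a$, on $\rho'$ and on all the errors,
$U_{i-1}$ is uniform on $V_{i-1}$, and adding this term does not change its
distribution. The second term, added to $E_i$, gives $E_{i-1}$ with $e_r$
in the role of~$e_{i,r}$. Hence $Z$ is distributed as~$Y_{i-1}$.

The table of $Z$ can be computed with $2^nTd^{O(1)}=2^{2n+O(\kappa^2)}$
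gates. Feeding it to the given circuit proves the proposition.
\end{proof}

It remains to round $Y$ to a partial function.

\begin{proof}[Proof of Theorem~\ref{thm:prf}]
Let $b\ge0$ be as in the hypothesis, and put $c=b+12$. Let $A$ be a
constant such that $Ad\kappa^9$ gates suffice to compute $\rho z_{2\kappa}$
and to compare its constant coefficient with fixed numbers. Such an $A$
exists by Lemma~\ref{lem:size}. Let $d=2^\kappa$ be the largest power of
two with $Ad\kappa^9\le s$. For large $n$ we have $d\ge s/(\log s)^{10}$
and $\kappa=(1-o(1))\log s$. Consequently
\begin{equation}\label{eq:security}
d/\kappa^b\ge t(\log s)^2\ge t\kappa^2 .
\end{equation}
In particular $n\le d$, so the construction applies.

Represent residues modulo $q$ by integers $y$ with $|y|\le(q-1)/2$, and
define
\[
\varphi(y)=
\begin{cases}
0&\text{if }\nu<y\le(q-1)/2-\nu,\\
1&\text{if }\nu<-y\le(q-1)/2-\nu,\\
*&\text{otherwise.}
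\end{cases}
\]
We have $\log\nu=(1+o(1))\kappa^2$ and $\log q>3\kappa^2-1$. So for
uniform~$y$, the values $0$ and $1$ are equally likely, and $*$ has
probability
\[
\delta_0=\frac{4\nu+1}{q}=2^{-(2-o(1))\kappa^2}\le s^{-\log s}\le\delta .
\]
Obtain $\mathbf f(x)$ by applying $\varphi$ to the constant coefficient of
$Y(x)$, and then replacing the result by $*$ with probability
$(\delta-\delta_0)/(1-\delta_0)$, independently for each~$x$.

By~(\ref{eq:noise}), the constant coefficients of $Y(x)$ and
$\rho z_{2\kappa}(x)$ differ by at most $\nu$ modulo~$q$. So the constant
coefficient of $\rho z_{2\kappa}(x)$ is positive whenever
$\mathbf f(x)=0$, and negative whenever $\mathbf f(x)=1$. Thus $\mathbf f$
is always computed by a circuit of size at most~$s$. Note that this circuit
does not involve~$E$.

If $Y$ is replaced by a uniform element of~$M$, the same procedure produces
exactly $\mathbf r_{n,\delta}$. The procedure costs $2^nd^{O(1)}$ gates.
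Suppose that a circuit of size at most $2^t$ distinguished $\mathbf f$ from
$\mathbf r_{n,\delta}$ with advantage at least $2^{-t}$. By
Proposition~\ref{prop:hybrid}, (\ref{eq:T}) and the inequality $2n\le t$,
there would be a Ring-LWE distinguisher of size $2^{O(t+\kappa^2)}$ and
advantage $2^{-O(t+\kappa^2)}$. Both $t$ and $\kappa$ tend to infinity
with~$n$, so $t+\kappa^2=o(t\kappa^2)$. By~(\ref{eq:security}), this
contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c$ and $\mathbf f$ from Theorem~\ref{thm:prf}. A set as in part~1
must contain $\mathbf f$ with positive probability, since otherwise its
membership test would have advantage at least $2^{-t}$. This proves part~1.

For part~2, let $C$ be the given set, and put $\delta=n^{-\log n}/2$. Since
$s\ge2n$, we have $\delta\ge s^{-\log s}$. Consider the following test on a
partial function. Reject if more than $2\delta2^n$ entries are~$*$.
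Otherwise fill in those entries with independent uniform bits, and accept
if the result belongs to~$C$. This test has size at most
$2^{t/2}+2^nn^{O(1)}\le2^t$.

Filling in $\mathbf r_{n,\delta}$ gives a uniform Boolean function. For
large $n$ we have $\delta2^n/3\ge2^{n/2}\ge t$. So by the Chernoff bound,
the test accepts $\mathbf r_{n,\delta}$ with probability at least
\[
2^{-t/2}-\exp(-\delta2^n/3)\ge2^{-t}.
\]
It therefore accepts $\mathbf f$ with positive probability. When it does,
the circuit that computes $\mathbf f$ differs from a member of $C$ on at
most a $2\delta=n^{-\log n}$ fraction of inputs. This proves part~2.

Finally, let $(C_n)$ be natural and take
$s=\lfloor n(\log n)^{c+1}\rfloor$. Then $t=(1-o(1))n\log n$, so part~2
applies to $C_n$ for all large~$n$. Choosing an approximable member of each
$C_n$ gives a sequence in $APPROX(n(\log n)^{c+1})$, and so $(C_n)$ is not
useful against this class.
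\end{proof}

The proof shows that $C_n$ has an easy member for \emph{every} large~$n$,
so it also excludes quasi-useful properties in the sense of~\cite{Chow}.
Moreover, the strength of the hypothesis enters only
through~(\ref{eq:security}). If Ring-LWE is merely $2^{d^\beta}$-hard for
some constant $\beta<1$, the same argument places the barrier at size
$n^{1/\beta+o(1)}$. This is subquadratic for every $\beta>1/2$.

\section{An unconditional result}

We now check that the bound on $t$ in part~1 of Theorem~\ref{thm:main} is
optimal up to polylogarithmic factors, for density and for complexity
separately. The argument is an elementary count. The first property below
is in the spirit of Chow's counting theorem and of Vadhan's variation
\cite[Sections~4 and~5]{Chow}, and the second is exhaustive search.

\begin{theorem}\label{thm:counting}
There is a constant $B$ with the following property. Let $2\le n\le s$,
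$Bs\log s\le2^n$, and $0\le\delta\le1/2$. Then there are two sets of
partial functions of $n$ variables, neither of which has a member computed
by a circuit of size at most~$s$, such that
\begin{enumerate}
\item the first has $\delta$-density at least $2^{-Bs\log s}$ and
complexity at most $Bs\log s$;
\item the second has $\delta$-density at least $1/2$ and complexity at most
$2^{Bs\log s}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call a Boolean function \emph{easy} if it has a circuit of size at
most~$s$. Counting circuits shows that the number $\psi$ of easy functions
is $2^{O(s\log s)}$. Put $k=\lceil\log\psi\rceil+1$. If $B$ is large enough,
then $3k\le2^n$.

Some pattern of $k$ bits is not the list of values of any easy function on
the first $k$ inputs. Let the first set consist of the partial functions
that have this pattern. Its complexity is $O(k)$, and its $\delta$-density
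is $((1-\delta)/2)^k\ge4^{-k}$.

Let the second set consist of the partial functions $f$ such that every
easy function differs from $f$ at one of the first $3k$ inputs where
$f\ne*$. Its complexity is $O(k\psi)$. A fixed easy function is consistent
with $\mathbf r_{n,\delta}$ on these inputs with probability
$((1+\delta)/2)^{3k}\le(27/64)^k<2^{-k}$. So the $\delta$-density is at
least $1-\psi2^{-k}\ge1/2$.
\end{proof}

Taken together, Theorems~\ref{thm:main} and~\ref{thm:counting} say that,
from nearly linear size upward, a large and useful property of partial
functions can do little better than exhaustive search. They also say that a
constructive and useful one can be little denser than a property that
simply prescribes $O(s\log s)$ values.

\section{Final remarks}

We should be clear about what has not been proved. Theorem~\ref{thm:main}
does not exclude a natural property of total functions that is useful
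against circuits of size $n(\log n)^{O(1)}$ in the worst case only. The
obstacle is the rounding. When $Y(x)$ is close to a boundary, it does not
determine the output of our circuit, and we erase that entry. To make it
likely that no entry is erased, one would need $q>2^n$, and at that modulus
the known attacks force a ring element to have at least about $n^2$ bits.
We know of no attack on the unperturbed function, the sign of the constant
coefficient of $\rho z_{2\kappa}$, after a suitable correction for its
bias. But we have no proof that it is pseudorandom.

For someone who hopes to prove lower bounds, the gap is informative. Under
our hypothesis, any natural proof of a bound beyond $n(\log n)^{O(1)}$ must
be brittle. Its test has to accept some function that differs from an easy
one in only a negligible fraction of places, and it cannot be adapted to
tables with a negligible fraction of random erasures. Arguments that rest
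on stable statistics of the truth table do not behave in this way.

The range between linear size and $n(\log n)^{O(1)}$ also remains open. We
have made no effort to reduce the exponent of the logarithm. But our
construction needs about $\log n$ doubling rounds, each acting on at least
$n$ bits, so a barrier at linear size from a standard assumption would
require a different idea.

\end{document}
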